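\documentclass[fleqn, 11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the arithmetical completeness of $\mathsf{KD}$\\ for Rosser provability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\PL}{\mathsf{PL}}
\newcommand{\PR}{\mathsf{Pr}^R}
\newcommand{\PRg}{\mathsf{Pr}^R_g}
\newcommand{\PRgp}{\mathsf{Pr}^R_{g'}}
\newcommand{\Prf}{\mathsf{Prf}}
\newcommand{\Proof}{\mathsf{Proof}_T}
\newcommand{\Prov}{\mathsf{Prov}_T}
\newcommand{\Fml}{\mathsf{Fml}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\KD}{\mathsf{KD}}
\newcommand{\KDR}{\mathsf{KDR}}
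\newcommand{\N}{\mathbb{N}}
\newcommand{\gdl}[1]{\ulcorner#1\urcorner}
\newcommand{\dto}{\mathbin{\dot{\to}}}

\begin{document}

\maketitle

\begin{abstract}
Kurahashi proved that the modal logic $\KD$ is the provability logic of some Rosser provability predicate.
We give a short proof of this theorem, including its uniform version.
The proof uses neither Kripke models nor a Solovay function, and modal logic plays no part in the construction of the predicate.
Our predicate is moreover closed under modus ponens provably in $\PA$.
A variant of the construction gives a predicate with the same closure property whose provability logic contains $\KDR$.
This answers two questions of Kurahashi.
\end{abstract}

\section{Introduction}\label{Sec:Intro}

Let $T$ be a consistent recursively enumerable extension of Peano Arithmetic $\PA$.
In \cite[Theorem 3.1]{Kur20}, Kurahashi constructed a Rosser provability predicate of $T$ whose provability logic is $\KD = \K + \neg \Box \bot$, together with a single arithmetical interpretation under which every non-theorem of $\KD$ is unprovable in $T$.
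The purpose of this paper is to give a short and self-contained proof of this theorem.

The provability logic of a predicate consists of the modal formulas all of whose arithmetical instances are provable in $T$ when $\Box$ is read as that predicate.
For the usual provability predicate of a $\Sigma_1$-sound theory, this logic is $\GL$ by Solovay's theorem \cite{Sol76}.
A Rosser predicate $\PR(x)$, which goes back to \cite{Ros36}, says that $x$ has a proof coming before all proofs of its negation.
Its properties depend on the order in which proofs are listed.
The method of Guaspari and Solovay \cite{GS79} yields Rosser predicates that violate the principle $\Box(p \to q) \to (\Box p \to \Box q)$.
On the other hand, Bernardi and Montagna \cite{BM84} and Arai \cite{Ara90} found ones that satisfy even its global form (see also \cite{Kur21}):
\begin{description}
	\item[$(\mathbf{K}')$] $\forall x \forall y\, (\PR(x \dto y) \to (\PR(x) \to \PR(y)))$.
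\end{description}

The proof in \cite{Kur20} follows Solovay's method.
It takes a primitive recursive family of finite serial countermodels, represents their worlds by means of a self-referential function, builds a proof predicate from this representation by a procedure with three cases, and proves a truth lemma.
We know of no other proof of the theorem.
The later completeness theorems of Kogure and Kurahashi \cite{KK25,KK26} for non-normal logics also embed countermodels into arithmetic.
For $\GL$, Becker and Sierra Miranda \cite{BS26} recently avoided Kripke semantics by embedding failed proof searches instead.

Our proof embeds no modal structure.
We list the proofs of $T$ while watching for a set $X$ such that $T$ refutes the statement ``among the formulas up to $m$, exactly those in $X$ are Rosser provable''.
If such an $X$ turns up, we continue the list so as to make this statement true.
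It is then provable as well, so for a consistent $T$ no such $X$ ever turns up.
This gives a disjunction property of the Rosser predicate (Lemma \ref{Disj}), and completeness follows from it by induction on modal depth.

Several ingredients have earlier sources.
Making true what the theory is first seen to refute is the idea behind Rosser's sentence and the flexible formulas of Mostowski \cite{Mos61} and Kripke \cite{Kri62}.
Changing the order of proofs from a certain stage on comes from \cite{GS79,Ara90}.
From \cite{Kur20} we take the use of a finite set fixed at that stage, the descending blocks of negations, and the sets $Y_m$ of Section \ref{Sec:KDR}.
The final induction is modelled on the usual completeness argument for the sequent calculus of $\KD$ (see \cite{Val93}).
No result of these papers is assumed.

In Section \ref{Sec:ACT}, we prove Kurahashi's theorem.
In Section \ref{Sec:KDR}, we use the same construction to reprove the other existence theorem of \cite{Kur20}, on the logic $\KDR$.
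Both of our predicates satisfy $(\mathbf{K}')$, which answers both parts of the problem at the end of \cite{Kur20}.

\section{Preliminaries}\label{Sec:Pre}

A \emph{normal modal logic} is a set of modal formulas that contains the tautologies and $\Box(p \to q) \to (\Box p \to \Box q)$ and is closed under modus ponens, necessitation and substitution.
The least one containing $\neg \Box \bot$ is $\KD$.
The propositional variables are $p_0, p_1, \ldots$, and the \emph{depth} $d(A)$ of a modal formula $A$ is the maximal number of nested boxes in $A$.

Our conventions for arithmetic are those of \cite{Kur20}.
Formulas, including theorems of $T$, may contain the variables $v_0, v_1, \ldots$ free.
We identify formulas with their G\"odel numbers and write $\gdl{\varphi}$ for the numeral of $\varphi$.
The number $0$ is not a formula, and the proper subformulas of a formula are smaller than it.
We write $\neg^k \varphi$ for $\varphi$ preceded by $k$ negation signs.
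Whether $\to$ is primitive or defined in a usual way, no implication has the form $\neg^2 \theta$.
The terms $\dot{\neg} x$ and $x \dto y$ compute negations and implications, and take the value $0$ if an argument is not a formula.
We fix a primitive recursive enumeration $\varphi_0, \varphi_1, \ldots$ of all formulas.

Let $\Fml(x)$ and $\Proof(x, y)$ be natural primitive recursive formulas expressing ``$x$ is a formula'' and ``$y$ is a $T$-proof of the formula $x$''.
Provably in $\PA$, a proof $y$ has just one conclusion $x$, and $x \leq y$.
Put $\Prov(x) :\equiv \exists y\, \Proof(x, y)$.
We use the following standard facts (see \cite{Boo93,HP93}).
\begin{description}
	\item[(F1)] $\PA$ proves that the theorems of $T$ are closed under modus ponens, and that if $T$ is inconsistent, then every formula is a theorem of $T$.
	\item[(F2)] If $\sigma(x)$ is $\Sigma_1$ and $\PA \vdash \sigma(x) \to \alpha(x)$, then $\PA \vdash \sigma(x) \to \Prov(\gdl{\alpha(\dot{x})})$.
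\end{description}
The second fact is formalized $\Sigma_1$-completeness.

A primitive recursive formula $\Prf(x, y)$ is a \emph{proof predicate of $T$} if
\begin{enumerate}
	\item $\PA \vdash \forall x\, (\Prov(x) \leftrightarrow \exists y\, \Prf(x, y))$,
	\item $\Prf(x, y)$ and $\Proof(x, y)$ define the same relation in the standard model $\N$,
	\item $\PA$ proves that for each $y$ there is at most one $x$ with $\Prf(x, y)$.
\end{enumerate}
For any primitive recursive formula $\Prf(x, y)$, we put
\[
	x \prec x' \ :\equiv\ \exists y\, (\Prf(x, y) \land \forall z \leq y\, \neg \Prf(x', z)),
	\qquad \PR(x) \ :\equiv\ x \prec \dot{\neg} x,
\]
and call $\PR(x)$ the \emph{Rosser formula} of $\Prf(x, y)$.
A \emph{Rosser provability predicate of $T$} is the Rosser formula of a proof predicate of $T$.

\begin{prop}\label{Wit}
Let $\PR(x)$ be the Rosser formula of any primitive recursive formula.
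Then $\PA$ proves that for every formula $\varphi$:
\begin{enumerate}
	\item If $\varphi \prec \neg \varphi$, then $\PR(\gdl{\varphi})$ holds and is provable in $T$.
	\item If $\neg \varphi \prec \varphi$, then $\neg \PR(\gdl{\varphi})$ holds and is provable in $T$.
\end{enumerate}
\end{prop}
\begin{proof}
The formulas $x \prec \dot{\neg} x$ and $\dot{\neg} x \prec x$ are $\Sigma_1$, and $\PA$ proves that they exclude each other.
Apply (F2).
\end{proof}

An \emph{arithmetical interpretation based on $\PR(x)$} is a map $f$ from modal formulas to sentences that commutes with the connectives and satisfies $f(\bot) \equiv (0 = 1)$ and $f(\Box A) \equiv \PR(\gdl{f(A)})$.
The \emph{provability logic} $\PL(\PR)$ is the set of all $A$ such that $T \vdash f(A)$ for every such $f$.

\begin{prop}\label{Sound}
If $\PR(x)$ is a Rosser provability predicate of $T$ and $T$ proves $(\mathbf{K}')$ for it, then $\PL(\PR)$ is a normal modal logic containing $\KD$.
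\end{prop}
\begin{proof}
Since $T$ is consistent, $T \vdash \varphi$ implies that $\varphi \prec \neg \varphi$ is true, and $T \vdash \neg \varphi$ implies that $\neg \varphi \prec \varphi$ is true.
By Proposition \ref{Wit}, $\PL(\PR)$ is closed under necessitation and contains $\neg \Box \bot$.
The distribution axiom follows from $(\mathbf{K}')$.
The remaining conditions hold for every provability logic.
\end{proof}

Finally, let $F_m$ be the set of formulas $\leq m$, and let $P_m \subseteq F_m$ be the set of formulas having a $T$-proof $< m$.
For a finite set $Y$ of formulas, let $\Cl(Y)$ be its closure under modus ponens.
It consists of subformulas of members of $Y$.
Hence it is computed primitive recursively from $Y$, and $Y \subseteq F_m$ implies $\Cl(Y) \subseteq F_m$.
We call $Y$ \emph{coherent} if $\Cl(Y)$ contains no formula together with its negation.

\section{Arithmetical completeness of $\KD$}\label{Sec:ACT}

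This section is devoted to the following theorem.
Clauses 1 and 2 are Kurahashi's theorem, and Clause 3 is new.

\begin{thm}\label{Main}
$T$ has a Rosser provability predicate $\PRg(x)$ with the following properties.
\begin{enumerate}
	\item \textup{(Soundness)} $\PL(\PRg)$ is a normal modal logic containing $\KD$.
	\item \textup{(Uniform completeness)} Some arithmetical interpretation $f$ based on $\PRg(x)$ sends all variables to $\Sigma_1$ sentences and satisfies, for all modal formulas $A$,
	\[
		T \vdash f(A) \iff \KD \vdash A.
	\]
	\item $\PA$ proves $(\mathbf{K}')$ for $\PRg(x)$.
\end{enumerate}
In particular, $\PL(\PRg) = \KD$.
\end{thm}

We define a primitive recursive function $g$, and let $\PRg(x)$ be the Rosser formula of $\Prf_g(x, y) :\equiv (x = g(y) \land \Fml(x))$.
The definition of $g$ refers to the formula $\PRg(x)$; we justify this below.

\begin{defn}\label{Crit}
An \emph{$m$-state} is a coherent set $X$ that is closed under modus ponens and satisfies $P_m \subseteq X \subseteq F_m$.
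Its \emph{diagram} is
\[
	D_m(X) = \{\PRg(\gdl{\varphi}) : \varphi \in X\} \cup \{\neg \PRg(\gdl{\varphi}) : \varphi \in F_m \setminus X\}.
\]
An $m$-state $X$ is \emph{critical} if $P_{m+1} \cup D_m(X)$ is not coherent.
A number $m$ is \emph{critical} if some $m$-state is critical.
\end{defn}

If no number $\leq y$ is critical, let $g(y)$ be the formula of which $y$ is a $T$-proof, or $0$ if $y$ is not a proof.
If $m$ is the least critical number, let $X$ be the critical $m$-state with the least code, which we call the \emph{chosen state}.
Then $g(m), g(m+1), \ldots$ list first the members of $X$ in increasing order, and after that the blocks
\[
	\neg^{m+2} \varphi_k,\ \ \neg^{m+1} \varphi_k,\ \ \ldots,\ \ \neg \varphi_k,\ \ \varphi_k
\]
for $k = 0, 1, 2, \ldots$ in turn.
This completes the definition.

The self-reference is an ordinary diagonalization, since only the G\"odel number of $\PRg(x)$ is used.
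In detail, if $e$ is a formula $E(z, x, y)$, carry out the definition with the Rosser formula of $E(\overline{e}, x, y)$ in place of $\PRg(x)$, and call the resulting value $G(e, y)$; for other $e$ put $G(e, y) = 0$.
All searches are bounded, so $G$ is primitive recursive.
Now take for $e$ the formula $x = G(z, y) \land \Fml(x)$, and let $g(y)$ be $G(\overline{e}, y)$.

In this section, $\prec$ refers to $\Prf_g(x, y)$.
Call a formula \emph{$m$-short} if it is not of the form $\neg^{m+2} \theta$.
All members of $F_m$ and all implications are $m$-short.

\begin{lem}\label{Switch}
$\PA$ proves the following.
Suppose that $m$ is the least critical number and $X$ is the chosen state.
\begin{enumerate}
	\item If $\varphi \in X$, then $\varphi \prec \neg \varphi$.
	\item If $\varphi \notin X$ and $\varphi$ is $m$-short, then $\neg \varphi \prec \varphi$.
	\item $T$ is inconsistent.
\end{enumerate}
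\end{lem}
\begin{proof}
We argue in $\PA$.
Since $P_m \subseteq X$, the formulas that $g$ lists before the first block are exactly the members of $X$.

1. The formula $\varphi$ is among these, and $\neg \varphi$ is not, because $X$ is coherent.

2. The first occurrence of $\varphi$ lies in a block.
It is not the first entry of that block, because $\varphi$ is $m$-short.
So it comes immediately after an occurrence of $\neg \varphi$.

3. By 1, 2 and Proposition \ref{Wit}, $T$ proves every member of $D_m(X)$.
Hence it proves every member of $\Cl(P_{m+1} \cup D_m(X))$.
As $X$ is critical, this set contains a formula and its negation.
\end{proof}

\begin{lem}\label{Exist}
$\PA$ proves that if $T$ is inconsistent, then some number is critical.
\end{lem}
\begin{proof}
If $T$ is inconsistent, some $P_n$ is not coherent.
Since $P_0 = \emptyset$, there is an $m$ such that $P_m$ is coherent and $P_{m+1}$ is not.
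Then $\Cl(P_m)$ is a critical $m$-state.
\end{proof}

\begin{lem}\label{Pred}
No natural number is critical, $\Prf_g(x, y)$ is a proof predicate of $T$, and $\PA$ proves $(\mathbf{K}')$ for $\PRg(x)$.
\end{lem}
\begin{proof}
The first claim follows from Lemma \ref{Switch}.3, because $\PA$ is sound and $T$ is consistent.
Hence $\Prf_g$ agrees with $\Proof$ in $\N$.
It has at most one conclusion for each $y$ because $g$ is a function.
It remains to prove $\forall x\, (\Prov(x) \leftrightarrow \exists y\, \Prf_g(x, y))$ and $(\mathbf{K}')$ in $\PA$.
We distinguish two cases within $\PA$.

Case 1: No number is critical.
Then $\Prf_g$ coincides with $\Proof$.
By Lemma \ref{Exist}, $T$ is consistent, so $\PRg$ coincides with $\Prov$.
Thus $(\mathbf{K}')$ follows from (F1).

Case 2: $m$ is the least critical number and $X$ is the chosen state.
Then $g$ lists every formula, and $T$ proves every formula by Lemma \ref{Switch}.3.
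This gives the equivalence.
Next suppose $\PRg(\gdl{\varphi \to \psi})$ and $\PRg(\gdl{\varphi})$.
Implications are $m$-short, so $\varphi \to \psi$ belongs to $X$ by Lemma \ref{Switch}.2.
Hence $\varphi \in F_m$, and $\varphi \in X$ by the same lemma.
Therefore $\psi \in X$, and $\PRg(\gdl{\psi})$ holds by Lemma \ref{Switch}.1.
\end{proof}

The rest of the argument takes place outside $\PA$.
Empty conjunctions are read as true and empty disjunctions as false.

\begin{lem}[Disjunction property]\label{Disj}
Let $\Gamma$ and $\Delta$ be finite sets of formulas such that
\[
	T \vdash \bigwedge_{\gamma \in \Gamma} \PRg(\gdl{\gamma}) \to \bigvee_{\delta \in \Delta} \PRg(\gdl{\delta}).
\]
Then $T \vdash \bigwedge \Gamma \to \delta$ for some $\delta \in \Delta \cup \{0 = 1\}$.
\end{lem}
\begin{proof}
Let $\lambda_1, \ldots, \lambda_k$ be the sentences $\PRg(\gdl{\gamma})$ for $\gamma \in \Gamma$ and $\neg \PRg(\gdl{\delta})$ for $\delta \in \Delta$.
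Then $T$ proves
\[
	\lambda_1 \to (\lambda_2 \to \cdots (\lambda_k \to 0 = 1) \cdots).
\]
Choose $m$ so large that $P_m$ contains this sentence and $\neg\, 0 = 1$, and that $\Gamma \cup \Delta \subseteq F_m$.
Put
\[
	X = \{\varphi \in F_m : T \vdash \textstyle\bigwedge \Gamma \to \varphi\}.
\]
This set includes $P_m$ and $\Gamma$ and is closed under modus ponens.
If the conclusion of the lemma fails, then $X$ is also coherent and disjoint from $\Delta$.
So $X$ is an $m$-state whose diagram contains $\lambda_1, \ldots, \lambda_k$.
Then $\Cl(P_{m+1} \cup D_m(X))$ contains both $0 = 1$ and its negation.
Thus $m$ is critical, contrary to Lemma \ref{Pred}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Clauses 1 and 3 follow from Lemma \ref{Pred} and Proposition \ref{Sound}.
For Clause 2, let $f$ be the interpretation given by
\[
	f(p_i) :\equiv \PRg(\gdl{v_i = 0}).
\]
This is a $\Sigma_1$ sentence, since $v_i$ enters only through the G\"odel number of $v_i = 0$.
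By Clause 1, it suffices to show that $T \vdash f(A)$ implies $\KD \vdash A$.
We use induction on $d(A)$.

Suppose $T \vdash f(A)$.
By conjunctive normal form, $A$ is tautologically equivalent to a conjunction of formulas
\begin{equation}\label{Clause}
	\bigwedge_{i \in I} p_i \land \bigwedge_{B \in \mathcal{B}} \Box B \ \to\ \bigvee_{j \in J} p_j \lor \bigvee_{C \in \mathcal{C}} \Box C,
\end{equation}
where $I \cap J = \emptyset$ and all $\Box B$ and $\Box C$ are subformulas of $A$.
We show that $\KD$ proves each conjunct (\ref{Clause}).
Its image under $f$ is provable in $T$.
So Lemma \ref{Disj} gives
\[
	T \vdash \bigwedge_{i \in I} v_i = 0 \land \bigwedge_{B \in \mathcal{B}} f(B) \ \to\ \delta,
\]
where $\delta$ is either $v_j = 0$ with $j \in J$, or $f(C)$ with $C \in \mathcal{C}$, or $0 = 1$.
In this theorem of $T$, substitute $0$ for each $v_i$ with $i \in I$, and $1$ for each $v_j$ with $j \in J$.
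The sentences $f(B)$ and $f(C)$ are unchanged, and we obtain
\[
	T \vdash f\left(\textstyle\bigwedge \mathcal{B} \to C\right) \quad \text{for some } C \in \mathcal{C} \cup \{\bot\}.
\]
If $d(A) = 0$, then $\mathcal{B} = \mathcal{C} = \emptyset$, and this contradicts the consistency of $T$.
So in that case there are no conjuncts, and $A$ is a tautology.
If $d(A) > 0$, then $\bigwedge \mathcal{B} \to C$ has smaller depth than $A$, and $\KD$ proves it by the induction hypothesis.
By normality, $\KD \vdash \bigwedge_{B \in \mathcal{B}} \Box B \to \Box C$.
This yields (\ref{Clause}), directly if $C \in \mathcal{C}$ and by the axiom $\neg \Box \bot$ if $C$ is $\bot$.
\end{proof}

\section{The logic $\KDR$}\label{Sec:KDR}

Let $\KDR$ be the least normal modal logic containing $\KD$ and $\Box \neg p \to \Box \neg \Box p$.
In \cite[Section 4]{Kur20}, a second construction gives a Rosser provability predicate whose provability logic contains $\KDR$.
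We obtain such a predicate, now satisfying $(\mathbf{K}')$, by adding one condition to Definition \ref{Crit}.

\begin{thm}\label{Second}
$T$ has a Rosser provability predicate $\PRgp(x)$ such that $\KDR \subseteq \PL(\PRgp)$ and $\PA$ proves $(\mathbf{K}')$ for $\PRgp(x)$.
\end{thm}
\begin{proof}
Define $g'$ and $\PRgp(x)$ like $g$ and $\PRg(x)$, except that an $m$-state $X$ must also satisfy
\begin{description}
	\item[$(\mathrm{R}_m)$] if $\neg \varphi \in X$ and $\neg \PRgp(\gdl{\varphi}) \in F_m$, then $\neg \PRgp(\gdl{\varphi}) \in X$.
\end{description}
Diagrams, critical numbers and $\prec$ now refer to $g'$.
The proof of Lemma \ref{Switch} applies unchanged.

We reprove Lemma \ref{Exist}, arguing in $\PA$.
Let $Y_m$ be the least superset of $P_m$ that is closed under modus ponens and satisfies $(\mathrm{R}_m)$.
Then $Y_m \subseteq F_m$ and $Y_0 = \emptyset$.
If $T$ is inconsistent, there is thus an $m$ such that $Y_m$ is coherent and $Y_{m+1}$ is not.
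We claim that the $m$-state $Y_m$ is critical.
Suppose instead that $Z = \Cl(P_{m+1} \cup D_m(Y_m))$ is coherent.
Since $\neg \varphi \in F_{m+1}$ implies $\varphi \in F_m$, the definition of the diagram gives
\begin{equation}\label{Neg}
	\neg \varphi \in F_{m+1} \text{ and } \varphi \notin Y_m \ \Longrightarrow\ \neg \PRgp(\gdl{\varphi}) \in Z.
\end{equation}
The set $Y_m \cap Z$ includes $P_m$ and is closed under modus ponens.
It satisfies $(\mathrm{R}_m)$ by (\ref{Neg}), because $\neg \varphi \in Y_m$ implies $\varphi \notin Y_m$.
Hence $Y_m \subseteq Z$.
Likewise, $F_{m+1} \cap Z$ includes $P_{m+1}$ and is closed under modus ponens.
It satisfies $(\mathrm{R}_{m+1})$ by (\ref{Neg}), because $\neg \varphi \in Z$ implies $\varphi \notin Z$, and so $\varphi \notin Y_m$.
Hence $Y_{m+1} \subseteq Z$, which contradicts the coherence of $Z$.

Now the proof of Lemma \ref{Pred} also applies unchanged.
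By Proposition \ref{Sound}, it remains to show for each sentence $\varphi$ that
\[
	\PA \vdash \PRgp(\gdl{\neg \varphi}) \to \PRgp(\gdl{\neg \PRgp(\gdl{\varphi})}).
\]
Fix $n$ such that $\neg \varphi$ and $\neg \PRgp(\gdl{\varphi})$ belong to $F_n$.
The primitive recursive statement ``no number $\leq n$ is critical'' is true, and so it is provable in $\PA$.
We argue in $\PA$ and assume $\PRgp(\gdl{\neg \varphi})$.

If no number is critical, then $T$ is consistent and $\PRgp$ coincides with $\Prov$.
Thus $\neg \varphi$ is provable and $\varphi$ is not, so $\neg \varphi \prec \varphi$.
By Proposition \ref{Wit}.2, $T$ proves $\neg \PRgp(\gdl{\varphi})$, and hence $\PRgp(\gdl{\neg \PRgp(\gdl{\varphi})})$ holds.

Otherwise, let $m > n$ be the least critical number and $X$ the chosen state.
Then $\neg \varphi \in X$ by Lemma \ref{Switch}.2, so $\neg \PRgp(\gdl{\varphi}) \in X$ by $(\mathrm{R}_m)$.
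Lemma \ref{Switch}.1 gives the conclusion.
\end{proof}

The set $X$ in the proof of Lemma \ref{Disj} need not satisfy $(\mathrm{R}_m)$, so our argument does not determine $\PL(\PRgp)$.
We leave open the following question from \cite{Kur20}.

\begin{prob}
Is $\KDR$ the provability logic of some Rosser provability predicate of $T$?
\end{prob}

\end{document}
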